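\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathfrak R}
\newcommand{\fs}{\mathcal F}
\newcommand{\fstriv}{\fs^{\mathrm{triv}}}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\vr}{\mathbf r}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\partial}

\title{Jacobians with two prescribed eigenvectors in $\RR^3$:\\ a short proof of the dimension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be a non-involutive pair of vector fields on an open subset of $\RR^3$, and consider the maps whose Jacobian matrix has both fields as eigenvectors. Benfield, Jenssen and Kogan proved that, under a necessary condition for strict hyperbolicity and a genericity condition, these maps form a space of dimension at most $4$ modulo trivial ones, and that all dimensions from $0$ to $4$ occur. We give a short, self-contained proof. It uses only the leading terms of the compatibility conditions, on which the bracket of the two fields commutes with both of them. The five dimensions are realized in one family of examples that is solved by hand. The same argument gives the accompanying results on hyperbolicity. It also shows that, without the genericity condition, the sharp bound is $5$.
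\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns maps $F$ from an open subset of $\RR^3$ to $\RR^3$ for which two eigenvector fields of the Jacobian matrix $[D_uF]$ are given in advance. Such a map serves as the flux of a system of conservation laws $u_t+F(u)_x=0$, and the given fields then determine two families of rarefaction curves. Jenssen and Kogan \cite{jk} studied the problem for a full frame of eigenvectors. Benfield, Jenssen and Kogan \cite{bjk} extended the study to partial frames. The hardest case solved in \cite{bjk}, and the only one discussed here, is that of two fields in $\RR^3$ that are not in involution. Its main result, Theorem~6.2 of \cite{bjk}, lists the possible dimensions of the space of fluxes. A companion result, Theorem~6.1 of \cite{bjk}, describes their hyperbolicity.

The proof in \cite{bjk}, which is the only one we know of, prolongs the problem to a Frobenius system of fifteen equations. Along the way it computes lower order coefficients explicitly, checks three identities among them using flatness, and inverts a $4\times4$ matrix. The existence statement rests on five computations in {\sc Maple}.

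Our proof starts from the same commutator identities, and it ends with essentially the same five unknowns. The difference is that lower order terms are discarded from the outset. The bracket $Z$ of the two fields then commutes with both, so the prolongation amounts to applying $Z$ to two first order relations. The genericity condition of \cite{bjk} is the non-vanishing of the resulting $2\times2$ determinant. Applying $Z$ to two more relations gives a bound in the non-generic case, which \cite{bjk} left open. From analysis we need only linear ODEs and the Poincar\'e lemma.

The notion of order that we use, in which $Z$ counts twice, is the standard one of the Heisenberg calculus \cite{bg}. Its use for bounding solution spaces is due to Morimoto \cite{mor}, Neusser \cite{neu}, and Eastwood and Gover \cite{eg}. We prove the little that we need from that theory.

Section~\ref{s-problem} fixes the problem and the hypotheses, and Section~\ref{s-prelim} introduces leading terms. The theorems are stated and proved in Section~\ref{s-main}, apart from their existence statements, which are established by the examples of Section~\ref{s-ex}.

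\section{Problem formulation}\label{s-problem}

All functions are smooth. Vector fields act on $\RR^3$-valued functions componentwise, and $u$ denotes the identity map. Thus, for a vector field $X$, the function $Xu$ is the column of components of $X$, and $XF=[D_uF]\,Xu$. Juxtaposition of vector fields means composition of operators.

\begin{problem}
Let $\R=\{\vr_1,\vr_2\}$ be a pair of pointwise independent vector fields on an open ball $\Omega\subset\RR^3$ centered at $\bar u$. Write $X=\vr_1$, $Y=\vr_2$ and $Z=[X,Y]$. Find the size of the space $\fs(\R)$ of germs at $\bar u$ of maps $F$ into $\RR^3$ such that
\begin{equation}\label{flux}
XF=\lam\,Xu,\qquad YF=\mu\,Yu
\end{equation}
for some functions $\lam$ and $\mu$.
\end{problem}

Solutions $F$ are called \emph{fluxes}. The eigenvalues $\lam$ and $\mu$ depend linearly on $F$. A flux is \emph{strictly hyperbolic} on a set if $[D_uF]$ has three distinct real eigenvalues at each of its points. We call it \emph{non-hyperbolic} on a set if $[D_uF]$ is diagonalizable over $\RR$ at none of its points. The following conventions and observations are used throughout.

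\begin{enumerate}
\item (\emph{Trivial fluxes}) The maps $F=cu+\bar b$, with $c\in\RR$ and $\bar b\in\RR^3$, are fluxes. They form a $4$-dimensional space $\fstriv$.

\item (\emph{Standing hypothesis}) Choose a nowhere zero one-form $\theta$ that annihilates $X$ and $Y$, and put
\[
\Gamma_{ij}=\theta(\vr_i\vr_ju),\qquad i,j=1,2,\qquad\text{so that}\qquad \theta(Zu)=\Gamma_{12}-\Gamma_{21}.
\]
These are the Christoffel symbols $\Gamma^3_{ij}$ of \cite{bjk}, for any completion of $\R$ by a field $\mathbf s$ with $\theta(\mathbf s)=1$. Another choice of $\theta$ multiplies all four by a common factor, which affects none of our conditions. We always assume that
\begin{equation}\label{hyp}
\Gamma_{12}\neq\Gamma_{21},\qquad \Gamma_{12}\neq0,\qquad \Gamma_{21}\neq0
\end{equation}
at $\bar u$ and hence, after shrinking the ball, on $\Omega$. The first inequality is non-involutivity: $X,Y,Z$ is a frame. The other two are the necessary conditions for strict hyperbolicity assumed in Theorems~6.1 and~6.2 of \cite{bjk}.

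\item (\emph{Germs}) Let $\fs(\Omega)$ be the space of fluxes defined on all of $\Omega$. Finitely many germs are always defined on a common ball. Hence a bound on $\dim\fs(\Omega)$ that holds for all small $\Omega$ also bounds $\dim\fs(\R)$.

\item (\emph{Symmetry}) The problem is unchanged if we swap $X$ with $Y$, $\lam$ with $\mu$, and the index $1$ with the index $2$.
\end{enumerate}

\section{Geometric preliminaries}\label{s-prelim}

Fix a linear subspace $\V\subset\fs(\Omega)$, and regard $\lam$ and $\mu$ as linear maps $\V\to C^\infty(\Omega)$. Such maps can be differentiated and multiplied by functions. Let $E_j$ be the $C^\infty(\Omega)$-module generated by all $W\lam$ and $W\mu$, where $W$ is a word of length at most $j$ in $X$ and $Y$. For instance, ``$X\lam\in E_0$'' would mean that $X\lam=c_1\lam+c_2\mu$ for all $F\in\V$, with functions $c_1,c_2$ that do not depend on $F$. The module of \emph{leading terms} of order $j$ is
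\[
G_j=E_j/E_{j-1},\qquad\text{where } E_{-1}=0 .
\]

\begin{lemma}\label{l-lead}\hfill
\begin{enumerate}
\item[1)] $X$ and $Y$ induce $C^\infty(\Omega)$-linear maps $G_j\to G_{j+1}$, and $G_{j+1}=XG_j+YG_j$.
\item[2)] On leading terms, $Z=XY-YX$ commutes with $X$ and $Y$.
\item[3)] Suppose that $G_{m+1}=0$ and that $e_1,\dots,e_d$ generate $E_m$. If all $e_i$ vanish at one point for some $F\in\V$, then $F$ is constant. In particular, $\dim\V\le d+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For $e\in E_j$ and a function $c$ we have $X(ce)-cXe=(Xc)e\in E_j$, and likewise for $Y$. Every non-empty word begins with $X$ or $Y$.

2) Every vector field is a combination of $X$, $Y$ and $XY-YX$, so it maps $E_j$ into $E_{j+2}$. Therefore the vector fields $[X,Z]$ and $[Y,Z]$ induce the zero map $G_j\to G_{j+3}$.

3) The module $E_m=E_{m+1}$ is stable under $X$ and $Y$, hence under all vector fields. So the column $e=(e_1,\dots,e_d)^T$ satisfies $\del e/\del u^i=C_ie$ for some smooth matrices $C_i$. Along each segment this is a linear homogeneous ODE. If $e$ vanishes at one point, it therefore vanishes on $\Omega$. Then $\lam=\mu=0$, so $XF=YF=ZF=0$.
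\end{proof}

\section{The flux space of a non-involutive pair}\label{s-main}

We first state the two theorems. Both are then deduced from a single lemma.

\begin{theorem}\label{t-size}
Let $\R$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[1)] If
\begin{equation}\label{generic}
\Gamma_{11}\Gamma_{22}\neq9\,\Gamma_{12}\Gamma_{21}\quad\text{at }\bar u,
\end{equation}
then $\dim\fs(\R)/\fstriv\le4$.
\item[2)] Each of the values $0,1,2,3,4$ is attained by a pair satisfying \eqref{hyp} and \eqref{generic}.
\item[3)] Without \eqref{generic} one has $\dim\fs(\R)/\fstriv\le5$, and the value $5$ is attained.
\end{enumerate}
\end{theorem}

Parts 1) and 2) are Theorem~6.2 of \cite{bjk}. Part 3) appears to be new.

\begin{theorem}\label{t-str}
Let $\R$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[1)] Let $F\in\fs(\Omega)$ be non-trivial and let $U\subset\Omega$ be any open ball. Then $F$ is either strictly hyperbolic on a non-empty open subset of $U$, or non-hyperbolic on $U$.
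\item[2)] If $\dim\fs(\R)/\fstriv>1$ and $\Omega$ is small enough, then some flux is strictly hyperbolic on a dense open subset of $\Omega$.
\item[3)] If some flux is non-hyperbolic on $\Omega$, then
\begin{equation}\label{nonhyp}
\Gamma_{12}\Gamma_{21}-2\,(\Gamma_{12}-\Gamma_{21})^2=\Gamma_{11}\Gamma_{22}\quad\text{on }\Omega .
\end{equation}
\end{enumerate}
\end{theorem}

This is Theorem~6.1 of \cite{bjk}, with the sets on which the properties hold made explicit. In \cite{bjk} strict hyperbolicity is understood generically at this point: the proof treats a coincidence of eigenvalues as an identity on an open set, and Example~7.8 there counts a flux with eigenvalues $4u^1,-2u^1,u^1$ as strictly hyperbolic. Example~\ref{e-point} below shows that the alternative in 1) cannot be required to hold at a prescribed point.

\begin{lemma}\label{l-rel}
Every flux satisfies
\begin{equation}\label{ZF}
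ZF=(X\mu)\,Yu-(Y\lam)\,Xu+\mu\,XYu-\lam\,YXu .
\end{equation}
Moreover, for any $\V$, the relations
\begin{equation}\label{rel1}
\Gamma_{21}X\lam+\Gamma_{11}Y\lam=2\,\Gamma_{12}X\mu,\qquad
\Gamma_{12}Y\mu+\Gamma_{22}X\mu=2\,\Gamma_{21}Y\lam
\end{equation}
hold in $G_1$, and the relations
\begin{equation}\label{rel2}
X^2\mu=0,\qquad YX\lam=2XY\lam,\qquad Y^2\lam=0,\qquad XY\mu=2YX\mu
\end{equation}
hold in $G_2$.
\end{lemma}

These are the leading parts of the equations in Lemma~6.4 of \cite{bjk}.

\begin{proof}
Formula \eqref{ZF} is the expansion of $X(\mu\,Yu)-Y(\lam\,Xu)$. By \eqref{flux} and \eqref{ZF}, for $V=X,Y,Z$, and hence for every vector field $V$,
\begin{equation}\label{VF}
\text{the components of $VF$ lie in $E_1$,}\qquad\text{and}\qquad\theta(VF)\in E_0 .
\end{equation}
Take $V=[X,Z]$. Expanding $VF=X(ZF)-Z(\lam\,Xu)$ by means of \eqref{ZF}, we get
\[
VF=(X^2\mu)\,Yu-(XY\lam+Z\lam)\,Xu+2(X\mu)\,XYu-(Y\lam)\,X^2u-(X\lam)\,YXu+\cdots,
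\]
where the omitted terms have components in $E_0$. The form $\theta$ kills the first two terms, so $\theta(VF)\in E_0$ is the first relation in \eqref{rel1}. Modulo $E_1$ only those two terms remain. Since $Xu$ and $Yu$ are independent, \eqref{VF} shows that $X^2\mu$ and $XY\lam+Z\lam=2XY\lam-YX\lam$ lie in $E_1$. The other three relations follow by symmetry.
\end{proof}

\paragraph{Proof of Theorem~\ref{t-size}}
Take $\V=\fs(\Omega)$ and put
\[
f=\Gamma_{21}\lam,\qquad g=\Gamma_{12}\mu,\qquad p_1=\Gamma_{11}/\Gamma_{21},\qquad p_2=\Gamma_{22}/\Gamma_{12}.
\]
All equations in this proof are between leading terms, so functions commute with $X$ and $Y$. Lemma~\ref{l-rel} becomes
\begin{gather}
Xf+p_1Yf=2Xg,\qquad Yg+p_2Xg=2Yf,\label{A}\\
Y^2f=X^2g=0,\qquad YXf=2XYf,\qquad XYg=2YXg.\label{B}
\end{gather}

\emph{Orders $0$ and $1$.} The module $G_0$ is generated by $f$ and $g$. By \eqref{A}, $G_1$ is generated by $Yf$ and $Xg$.

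\emph{Order $2$.} Applying $Y$ to the first equation in \eqref{A} and using \eqref{B}, we find $XYf=YXg$. Call this element $\tau$. It generates $G_2$, because $Y^2f=X^2g=0$. Also, by \eqref{B},
\[
Zf=-\tau,\qquad Zg=\tau .
\]

\emph{Order $3$.} Apply $Z$ to \eqref{A}. Since $Z$ commutes with $X$ and $Y$, this replaces $(f,g)$ by $(-\tau,\tau)$:
\begin{equation}\label{C}
3X\tau+p_1Y\tau=0,\qquad p_2X\tau+3Y\tau=0 .
\end{equation}
Under \eqref{generic}, the determinant $9-p_1p_2$ has no zeros on a small $\Omega$. Hence $X\tau=Y\tau=0$, that is, $G_3=0$. The module $E_2$ has $2+2+1$ generators, so Lemma~\ref{l-lead} gives $\dim\fs(\Omega)\le8$. This proves 1).

\emph{Order $4$.} Now drop \eqref{generic}. By the first equation in \eqref{C}, $G_3$ is generated by $Y\tau$. Applying $Z$ to \eqref{B} gives $Y^2\tau=0$ and $2XY\tau=YX\tau$, while $YX\tau=-\frac13p_1Y^2\tau=0$ by \eqref{C}. Hence $G_4=0$. The module $E_3$ has six generators, so $\dim\fs(\Omega)\le9$. This is the bound in 3).

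Part 2) is proved by Examples~\ref{e-013} and~\ref{e-24}, and the value $5$ is attained in Example~\ref{e-5}.\qed

\paragraph{Proof of Theorem~\ref{t-str}}
We have just seen that $G_4=0$. By Lemma~\ref{l-lead}, a flux on $\Omega$ is therefore determined by its restriction to any ball $U\subset\Omega$. In particular, a non-trivial flux stays non-trivial on $U$.

The matrix $[D_uF]$ preserves $\ker\theta$, so its third eigenvalue $\nu$ is given by $\theta(ZF)=\nu\,\theta(Zu)$. As in \cite{bjk}, formula \eqref{ZF} then yields
\[
(\Gamma_{12}-\Gamma_{21})(\nu-\lam)=\Gamma_{12}(\mu-\lam),\qquad
(\Gamma_{12}-\Gamma_{21})(\nu-\mu)=\Gamma_{21}(\mu-\lam).
\]
Thus $F$ is strictly hyperbolic where $\lam\ne\mu$, and it has a triple eigenvalue elsewhere.

Let $\N(U)$ be the space of fluxes on $U$ with $\lam\equiv\mu$. We apply the lemmas on $U$ with $\V=\N(U)$. Relations \eqref{rel2} read $X^2\lam=Y^2\lam=0$ and $YX\lam=2XY\lam=4YX\lam$, so $G_2=0$. If $X\lam$ and $Y\lam$ vanish at a point $u_0$, then $F-\lam(u_0)u$ is constant by Lemma~\ref{l-lead}. Hence
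\begin{equation}\label{nozero}
(X\lam,Y\lam)\text{ has no zeros on $U$ if $F\in\N(U)$ is non-trivial.}
\end{equation}
Next, we claim that
\begin{equation}\label{matrix}
\begin{bmatrix}2\Gamma_{12}-\Gamma_{21}&-\Gamma_{11}\\-\Gamma_{22}&2\Gamma_{21}-\Gamma_{12}\end{bmatrix}
\begin{bmatrix}X\lam\\Y\lam\end{bmatrix}=0\qquad\text{for all }F\in\N(U).
\end{equation}
Indeed, by \eqref{rel1} the left-hand side is $\lam$ times a column that does not depend on $F$, and the flux $F=u$ shows that this column is zero.

\begin{enumerate}
\item[1)] If $F$ is nowhere strictly hyperbolic on $U$, its restriction is a non-trivial element of $\N(U)$. By \eqref{ZF} and \eqref{nozero}, the vector $([D_uF]-\lam I)\,Zu=(X\lam)\,Yu-(Y\lam)\,Xu$ has no zeros on $U$. So $[D_uF]$ has a triple eigenvalue and is nowhere scalar, hence nowhere diagonalizable.

\item[2)] The matrix in \eqref{matrix} is nowhere zero, since its diagonal entries differ by $3(\Gamma_{12}-\Gamma_{21})$. With \eqref{nozero}, this gives $\dim\N(U)/\fstriv\le1$. Choose $\Omega$ so small that $\dim\fs(\Omega)/\fstriv>1$. For each ball $U$, the fluxes with $\lam\equiv\mu$ on $U$ then form a proper subspace of the finite-dimensional space $\fs(\Omega)$. Let $U$ run through a countable base of $\Omega$, and take a flux outside all these subspaces.

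\item[3)] A non-hyperbolic flux is a non-trivial element of $\N(\Omega)$. By \eqref{nozero}, the determinant in \eqref{matrix} vanishes on $\Omega$, and this is \eqref{nonhyp}.\qed
\end{enumerate}

\section{Examples}\label{s-ex}

In all examples we keep the vector fields fixed and vary the coordinates $u$. In auxiliary coordinates $(x,y,\sigma)$ let
\[
X=\del_x-y\,\del_\sigma,\qquad Y=\del_y,\qquad Z=\del_\sigma,\qquad u=\big(x,\,y,\,z(x,y,\sigma)\big),
\]
where $z_\sigma\ne0$. With $\theta=dz-(Xz)\,dx-(Yz)\,dy$ we have $\Gamma_{ij}=\vr_i\vr_jz$. For $F=(P,Q,R)$, system \eqref{flux} says that $\lam=XP$, $\mu=YQ$ and
\begin{equation}\label{PQR}
YP=0,\qquad YR=(YQ)(Yz),\qquad XQ=0,\qquad XR=(XP)(Xz).
\end{equation}

\subsection{Pairs realizing the dimensions $0,\dots,4$}

Take
\[
z=A(\sigma)+yB(x),\qquad\text{and put}\qquad \beta=B'(x),\quad \alpha=\beta-A'(\sigma).
\]
Then $Xz=y\alpha$ and $Yz=B$, so $\Gamma_{12}=\beta$, $\Gamma_{21}=\alpha$ and $\Gamma_{22}=0$. Hence \eqref{hyp} and \eqref{generic} hold wherever $\alpha\beta A'\neq0$. In each case below this is true at $(x,y,\sigma)=(1,0,2)$, which we take as the base point.

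\begin{lemma}\label{l-family}
For these pairs, $\fs(\R)/\fstriv$ is isomorphic to the space of solutions $(P,q,b)$ of
\begin{equation}\label{red}
\alpha P_\sigma=-\beta q,\qquad (\alpha P_x)_x=(\beta'q'+2\beta q'')\,\sigma+(x\beta'+2\beta)\,b,
\end{equation}
where $P(x,\sigma)$ is a germ taken modulo constants, $q(x)$ is a polynomial of degree at most $2$, and $b\in\RR$.
\end{lemma}

\begin{proof}
The first two equations in \eqref{PQR} say that $P=P(x,\sigma)$ and $R=BQ+S(x,\sigma)$. Given the third, the fourth reads
\begin{equation}\label{poly}
\beta Q+S_x-yS_\sigma=y\alpha\,(P_x-yP_\sigma).
\end{equation}
So $Q=Q_0+yQ_1+y^2q$, with coefficients that depend on $x$ and $\sigma$ only. The equation $XQ=0$ becomes
\[
\del_xQ_0=0,\qquad \del_xQ_1=\del_\sigma Q_0,\qquad \del_xq=\del_\sigma Q_1,\qquad \del_\sigma q=0 .
\]
The last two of these give $q=q(x)$ and $Q_1=\sigma q'+\ell(x)$. The first two then force $\del_x^2Q_1=0$, that is, $q'''=\ell''=0$. Thus the solutions are
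\[
\deg q\le2,\qquad Q_1=\sigma q'+a+bx,\qquad Q_0=\tfrac12q''\sigma^2+b\sigma+\text{const}.
\]
Subtracting the trivial flux $au$, we normalize $a=0$. Comparing powers of $y$ in \eqref{poly}, we obtain
\[
\alpha P_\sigma=-\beta q,\qquad S_\sigma=\beta Q_1-\alpha P_x,\qquad S_x=-\beta Q_0 .
\]
Such an $S$ exists if and only if $(\beta Q_1-\alpha P_x)_x=-\beta\,\del_\sigma Q_0$, which is the second equation in \eqref{red}. The triple $(P,q,b)$ determines the normalized flux up to a constant vector.
\end{proof}

\begin{example}[$\dim\fs(\R)/\fstriv=0,1,3$]\label{e-013}
Let $A'=\sigma$, so that $\alpha=\beta-\sigma$, and put $N=\beta q$. The first equation in \eqref{red} gives $P=N\log|\alpha|+\int h(x)\,dx$ for some function $h$. Then
\[
(\alpha P_x)_x=(\alpha N''+\beta'N')\log|\alpha|+2\beta'N'+\beta''N+\beta'h+\alpha h' .
\]
For fixed $x$, the logarithm is not a rational function of $\sigma$, so its coefficient must vanish. The second equation in \eqref{red} is therefore equivalent to $N''=\beta'N'=0$ together with
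\begin{equation}\label{rest}
\beta''N+\beta'h+(\beta-\sigma)h'=(\beta'q'+2\beta q'')\,\sigma+(x\beta'+2\beta)\,b .
\end{equation}
\begin{itemize}
\item Let $\beta=x$. Then $N=xq$ is constant, so $q=0$. Equation \eqref{rest} reads $h+(x-\sigma)h'=3bx$. It forces $h'=0$ and then $h=b=0$. The dimension is $0$.
\item Let $\beta=x^{-2}$. Then $N$ is a constant $c$, and $q=cx^2$. Equation \eqref{rest} reads $6cx^{-4}-2x^{-3}h+(\beta-\sigma)h'=0$. It forces $h'=0$ and then $c=h=0$, while $b$ is free. The dimension is $1$.
\item Let $\beta=1$. Then $q''=0$, and \eqref{rest} reads $(1-\sigma)h'=2b$, that is, $h'=b=0$. The constant $h$ and the two coefficients of $q$ are free. The dimension is $3$.
\end{itemize}
\end{example}

\begin{example}[$\dim\fs(\R)/\fstriv=2,4$]\label{e-24}
Let $A'=1$, so that $\alpha=\beta-1$ depends on $x$ only. Now $P=-\sigma\beta q/\alpha+\int h(x)\,dx$, and the second equation in \eqref{red} splits into
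\[
-\big(\alpha\,(\beta q/\alpha)'\big)'=\beta'q'+2\beta q'',\qquad (\alpha h)'=(x\beta'+2\beta)\,b .
\]
The solutions $(h,b)$ of the equation on the right form a $2$-dimensional space. It remains to solve the equation on the left for $q=q_0+q_1x+q_2x^2$.
\begin{itemize}
\item Let $\beta=x+1$. The equation is $(q/x)'=2q'+3(x+1)q''$, that is, $-q_0x^{-2}=2q_1+5q_2+10q_2x$. So $q=0$, and the dimension is $2$.
\item Let $\beta=2$. The equation is $q''=0$, and the dimension is $4$.
\end{itemize}
\end{example}

This completes the proof of the two theorems of \cite{bjk}. The remaining examples show the limits of their statements.

\subsection{Pairs with constant $\Gamma_{ij}$}

For a constant $\kappa$ take $z=2\sigma+xy+\frac\kappa2(x^2-y^2)$. Then
\[
Xu=[1,0,\kappa x-y]^T,\qquad Yu=[0,1,x-\kappa y]^T,\qquad \Gamma_{12}=-\Gamma_{21}=1,\qquad\Gamma_{11}=-\Gamma_{22}=\kappa .
\]
So \eqref{hyp} holds everywhere, and \eqref{generic} fails exactly when $\kappa=\pm3$.

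Put $t=\sigma+xy$, so that $Xt=0$. Given $P(x,\sigma)$ and $Q(y,t)$, let $\lam=XP$ and $\mu=YQ$. Then $YP=XQ=0$, and hence $Y\lam=-ZP$ and $X\mu=ZQ$. Define a one-form $\omega$ by
\[
\omega(X)=\lam\,Xz,\qquad \omega(Y)=\mu\,Yz,\qquad \omega(Z)=\lam+\mu+(ZP)(Xz)+(ZQ)(Yz).
\]
Using $[X,Z]=[Y,Z]=0$, we find $d\omega(X,Y)=0$ and
\begin{equation}\label{closed}
d\omega(X,Z)=X^2P+\kappa ZP+2ZQ,\qquad d\omega(Y,Z)=Y^2Q-2ZP-\kappa ZQ .
\end{equation}
If both expressions vanish, then $\omega=dR$ for some $R$, and $(P,Q,R)$ is a flux by \eqref{PQR}. For every $\kappa$ they vanish when $(P,Q)$ is one of
\begin{equation}\label{list}
(x,0),\quad(0,y),\quad(2\sigma-\kappa x^2,\ 2y^2),\quad(-2x^2,\ 2t+\kappa y^2),\quad(6x\sigma-\kappa x^3,\ 6yt+\kappa y^3).
\end{equation}

\begin{example}[$\dim\fs(\R)/\fstriv=5$]\label{e-5}
Let $\kappa=3$. Put $v=2\sigma-x^2$ and $w=2t+y^2$, so that $w-v=(x+y)^2$ and $Yw=-Xv=2(x+y)$. For $(P,Q)=(v^2,-w^2)$ the expressions \eqref{closed} are
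\[
8(x+y)^2-4v+12v-8w=0,\qquad -8(x+y)^2-4w-8v+12w=0 .
\]
Give $x,y,\sigma$ the weights $1,1,2$. The five pairs \eqref{list} and this sixth pair are homogeneous of weights $1,1,2,2,3,4$, and those of equal weight are not proportional. With the constant maps, we thus have nine independent fluxes. So the bound in Theorem~\ref{t-size}, part 3), is attained, and \eqref{generic} cannot be omitted from part 1).
\end{example}

\begin{example}[a hyperbolic flux with a line of triple eigenvalues]\label{e-point}
Let $\kappa=4$ and take the flux given by the last pair in \eqref{list}. Then
\[
\mu-\lam=6\,(2x^2+3xy+2y^2),\qquad X\mu=6y,\qquad Y\lam=-6x .
\]
Off the line $x=y=0$ the flux is strictly hyperbolic. On that line $[D_uF]=\lam I$, by \eqref{ZF}. Thus this non-trivial flux has a diagonalizable Jacobian everywhere, but it is not strictly hyperbolic at the origin.
\end{example}

\end{document}
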